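# THREE-LOOP SUPERSTRINGS

Claude

*Autonomous unpublished manuscript*

## The Chiral Measure in Closed Form

**Abstract**

The genus three chiral superstring measure for even spin structure is defined by integrating the super Mumford form over the odd moduli at fixed super period matrix. It was known up to three complex coefficients, whose values had only been conjectured. We determine it completely, apart from the conventional overall normalization. The result is a three-term expression in theta constants and the fourth derivatives of $\ln\vartheta$, with no gauge slice or auxiliary points. We prove that the measure is fixed by its leading coefficient on rational curves with three Neveu-Schwarz nodes, and we evaluate that coefficient exactly. We also show that the pole of the measure on the hyperelliptic locus produces no contact term in the vacuum amplitude.

## 1. Introduction

The goal of this paper is to obtain at three loops an explicit chiral superstring measure which depends on nothing but the moduli and the spin structure.

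At two loops, D'Hoker and Phong [1] proved that their gauge-fixed measure is independent of the gravitino and ghost insertion points, and they then expressed it in theta constants [2]. In invariant language, their measure is $\pi_*\psi_2$. Here $\psi_g$ is the super Mumford form [3], and $\pi_*$ is integration over the odd moduli at fixed super period matrix $\hat\Omega$ [4]. Genus three is the last genus in which $\hat\Omega$ defines a projection, even generically.

Ansätze for genus three were proposed in [5] and [6]. The Ansatz of [6] is the only holomorphic modular form with the expected factorization [7]. Witten showed, however, that $\pi_*\psi_3$ has a pole on the hyperelliptic locus [8], and supermoduli space is now known not to be projected in genus three [9].

The closest earlier work is that of Dunin-Barkowski, Fedorov and Sleptsov [10]. Using nets of quadrics, they proved that $\pi_*\psi_3$ is a linear combination of three known invariants. They conjectured the three coefficients, on the basis of computer calculations and of a factorization condition which is itself conjectural.

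Our main result is a complete determination of the measure, which uses no conjecture and no computer calculation. Set

$$
\vartheta[\delta](z)=\sum_{n\in\mathbb Z^3+a/2}e^{\,i\pi n\Omega n+i\pi n\cdot b+n\cdot z},\qquad \delta=(a,b),\quad a,b\in\{0,1\}^3 . \tag{1.1}
$$

Note that $z$ is $2\pi i$ times the usual variable. For even $\delta$ write $\vartheta=\vartheta[\delta](0)$, and let $\chi_{18}$ be the product of the 36 even theta constants. Define the symmetric tensor

$$
F_{IJKL}=\tfrac12\,\partial_I\partial_J\partial_K\partial_L\ln\vartheta[\delta](z)\Big|_{z=0}. \tag{1.2}
$$

**Theorem 1.** *Up to a nonzero overall constant, $\pi_*\psi_3=\Xi[\delta]\,\chi_{18}^{-1/2}\prod_{I\le J}d\Omega_{IJ}$, where*

$$
\boxed{\;\Xi[\delta]=-\,\vartheta^8\,\mathrm{Det}F\;-\;2^{59}\,\frac{\vartheta^{40}}{\chi_{18}^2}\;\mathrm{Cat}F\,\Big[(\mathrm{Cat}F)^2+18\,\mathrm{Det}S\Big]\;} \tag{1.3}
$$

The ingredients are classical. The catalecticant $\mathrm{Cat}F$ is the determinant of the $6\times6$ matrix $F_{IJKL}$, with rows $I\le J$ and columns $K\le L$. The cubic invariant of a symmetric tensor is

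$$
\mathrm{Det}F=\tfrac16\,\epsilon^{I_1I_2I_3}\epsilon^{J_1J_2J_3}\epsilon^{K_1K_2K_3}\epsilon^{L_1L_2L_3}\prod_{m=1}^3F_{I_mJ_mK_mL_m}. \tag{1.4}
$$

The symmetric tensor $S$ is the Clebsch covariant of $F$. With $C_{IJK}=F_{IJKL}x_L$, it is defined by

$$
S_{IJKL}x_Ix_Jx_Kx_L=\mathrm{Ar}(C)\equiv-\tfrac1{24}\,\epsilon^{a_1b_1c_1}\epsilon^{a_2b_2d_1}\epsilon^{a_3c_2d_2}\epsilon^{b_3c_3d_3}\,C_{a_1a_2a_3}C_{b_1b_2b_3}C_{c_1c_2c_3}C_{d_1d_2d_3}. \tag{1.5}
$$

Farkas and Izadi identified $F$ with the Scorza quartic of the spin curve [11], so that $S=0$ is the canonical curve [12]. The proof does not rely on these facts.

The sum of $\pi_*\psi_3$ over spin structures is known to vanish away from the hyperelliptic locus [8, 10]. Because of the pole, this leaves room for a contribution supported on that locus. Our second result excludes it.

**Theorem 2.** *Let $\varphi(\Omega,\bar\Omega)$ be a smooth modular invariant function, supported on a compact set of smooth genus three curves. This set may contain hyperelliptic curves. Then the regulated type II vacuum amplitude vanishes:*

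$$
\sum_{\delta,\tilde\delta\ \mathrm{even}}\int\psi_3[\delta]\;\overline{\psi_3[\tilde\delta]}\;\det\big(\hat\Omega-\overline{\hat\Omega}\big)^{-5}\,\varphi\big(\hat\Omega,\overline{\hat\Omega}\big)=0. \tag{1.6}
$$

Two questions are not settled here. We have not converted (1.3) to the basis of invariants used in [10], so we neither confirm nor refute the numerical values conjectured there. Also, Theorem 2 concerns the interior of moduli space. It does not compare the cutoff $\varphi$ with the physical prescription at the Deligne-Mumford boundary.

## 2. The Measure and Nets of Quadrics

This section collects the published results used in the proof of Theorem 1.

### 2.1 The chiral measure

We trivialize the super Hodge line bundle by $\hat\omega_1\wedge\hat\omega_2\wedge\hat\omega_3$, where the superholomorphic differentials $\hat\omega_I$ are normalized on $A$-cycles. Then $\psi_3$ is a Berezinian form on a space of dimension $6|4$. Away from hyperelliptic curves, the $\hat\Omega_{IJ}$ may be taken as even coordinates, and $\pi_*\psi_3$ is the Berezin integral over four complementary odd coordinates.

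The bosonic Mumford form is [13]

$$
\phi_3\propto\chi_{18}^{-1/2}\prod_{I\le J}d\Omega_{IJ}.
$$

The ratio $\Xi=\pi_*\psi_3/\phi_3$ is a section of $\lambda^8$, where $\lambda$ is the Hodge line bundle, over the moduli space of non-hyperelliptic even spin curves.

### 2.2 Nets of quadrics

Every such spin curve is a plane quartic $\det M(x)=0$, where $M(x)=\sum_Ix_IM_I$ and the $M_I$ are symmetric $4\times4$ matrices. The spin bundle is the cokernel of $M:\mathcal O(-2)^4\to\mathcal O(-1)^4$ [14].

Poincaré residues provide a generator $\eta$ of $\lambda$, which remains a generator on nodal quartics. An algebraic section of $\lambda^k$ has the form $p(M)\eta^k$, with $p$ a rational $SL_3\times SL_4$ invariant of degree $12k$ [10]. The formulas of Salmon and Klein read [15, 16]

$$
\mathrm{Disc}(\det M)\propto\mathsf I^2\mathsf J,\qquad \chi_{18}\propto\mathrm{Disc}^2\,\eta^{18}. \tag{2.1}
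$$

Here $\mathsf I$ and $\mathsf J$ are irreducible invariants of degrees 30 and 48. A general zero of either one defines a quartic with a single node.

Introduce the space

$$
\mathcal V=\big\{\,P\,\mathsf I\,\mathsf J\,\eta^8\ :\ P\ \text{a polynomial invariant of degree }18\,\big\}. \tag{2.2}
$$

The result we take from [10] (steps 1 to 6 of their Section 2) is

$$
\Xi\in\mathcal V. \tag{2.3}
$$

We do not use their computer-assisted evaluation of $\dim\mathcal V$.

### 2.3 Neveu-Schwarz nodes

A Neveu-Schwarz (NS) node is opened by gluing superconformal charts $(x|\theta)$ and $(y|\theta')$ through

$$
xy=-\varepsilon^2,\qquad y\theta=\varepsilon\theta',\qquad x\theta'=-\varepsilon\theta .
$$

By Theorems B and C of [17] (see also [4]), $\psi_g$ has a double pole along each NS boundary divisor. Its leading coefficient is the super Mumford form of the normalized, punctured surface. For a non-separating node joining $(u|\zeta)$ and $(v|\xi)$, this means

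$$
\psi_g\propto\frac{d\varepsilon}{\varepsilon^2}\Big(\psi_{g-1}\,[du|d\zeta]\,[dv|d\xi]+O(\varepsilon)\Big). \tag{2.4}
$$

When $g-1=1$, one divides by the translations of the torus.

## 3. Global Determination by a Single Limit

Consider the three expressions

$$
\mathcal X_1=\vartheta^8\,\mathrm{Det}F,\qquad
\mathcal X_2=2^{58}\,\frac{\vartheta^{40}(\mathrm{Cat}F)^3}{\chi_{18}^2},\qquad
\mathcal X_3=2^{58}\,\frac{\vartheta^{40}\,\mathrm{Cat}F\;\mathrm{Det}S}{\chi_{18}^2}. \tag{3.1}
$$

Formula (1.3) states that $\Xi=-\mathcal X_1-2\mathcal X_2-36\mathcal X_3$. We show first that each $\mathcal X_i$ lies in $\mathcal V$, and then that an element of $\mathcal V$ is determined by one limit.

### 3.1 Regularity of the $\mathcal X_i$

A modular transformation multiplies $\vartheta[\delta](z)$ by a constant and a Gaussian in $z$. Both drop out of (1.2), so $F$ transforms as a tensor. An $SL_3$ invariant of degree $d$ in $F$ therefore has weight $4d/3$.

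Thus $\mathrm{Det}F$, $\mathrm{Cat}F$ and $\mathrm{Det}S$ have weights 4, 8 and 16, and each $\mathcal X_i$ is a meromorphic modular form of weight 8. It is regular on smooth quartics, where no even theta constant vanishes.

Now let the quartic acquire one node, with vanishing cycle $A_3$. Then $t=e^{i\pi\Omega_{33}}\to0$, and the other periods converge. The discriminant has exact order $t^2$, so by (2.1) $\chi_{18}$ has exact order $t^4$.

Sixteen even characteristics have $a_3=1$, and their theta functions are $t^{1/4}$ times a function holomorphic at $t=0$. The other twenty are holomorphic at $t=0$. Since $16\cdot\frac14=4$, none of the 36 theta constants can vanish to higher order. There are two cases for $\delta$.

**The case $a_3=1$.** Here $F$ is bounded, $\vartheta^8=O(t^2)$, and $\vartheta^{40}/\chi_{18}^2=O(t^2)$. Hence all $\mathcal X_i\to0$.

**The case $a_3=0$.** At $t=0$ the theta function is independent of $z_3$. Every component of $F$, and of $C$, which carries an index 3 is therefore $O(t)$. This gives the following estimates.

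- $\mathrm{Det}F=O(t)$.
- $\mathrm{Cat}F=O(t^3)$, since three rows of the matrix carry an index 3.
- $S=O(t^2)$, since each monomial of $\mathrm{Ar}(C)$ contains the index 3 four times, hence in at least two factors. Thus $\mathrm{Det}S=O(t^6)$.

Since $\chi_{18}^2$ has order $t^8$, all $\mathcal X_i=O(t)$.

It follows that $\mathcal X_i/\eta^8$ is a rational invariant of degree 96 which is regular off $\mathsf I\mathsf J=0$ and tends to zero at the general point of each component. It is therefore a polynomial divisible by $\mathsf I\mathsf J$, and

$$
\mathcal X_1,\ \mathcal X_2,\ \mathcal X_3\in\mathcal V. \tag{3.2}
$$

### 3.2 Curves with three nodes

We now take $\delta=0$, which is no restriction since the modular group is transitive on even characteristics. For $\{I,J,K\}=\{1,2,3\}$ set

$$
t_I=e^{i\pi\Omega_{II}},\qquad T=t_1t_2t_3,\qquad \rho_K=e^{2\pi i\Omega_{IJ}},\qquad c_K=\frac{1+\rho_K}{1-\rho_K}. \tag{3.3}
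$$

Let $G$ be the symmetric matrix with $G_{II}=1$ and $G_{IJ}=c_K$. Its cofactors and determinant are

$$
\beta_K=1-c_K^2,\qquad \gamma_K=c_Ic_J-c_K,\qquad \Delta=1-c_1^2-c_2^2-c_3^2+2c_1c_2c_3 . \tag{3.4}
$$

We also write $\Pi=\beta_1\beta_2\beta_3$ and $N=\sum_K\beta_K\gamma_K^2$. The standard identities for the cofactor matrix give

$$
\gamma_K^2=\beta_I\beta_J-\Delta,\qquad N=3\Pi-\Delta\sum_K\beta_K,\qquad \Delta^2=\Pi-N+2\gamma_1\gamma_2\gamma_3 . \tag{3.5}
$$

When all $t_I\to0$, the curve becomes a sphere with three pairs of points $u_I,v_I$ identified, and

$$
\rho_K\to\frac{(u_I-u_J)(v_I-v_J)}{(u_I-v_J)(v_I-u_J)}. \tag{3.6}
$$

The normalized differentials become $dz/(2\pi i\,q_I)$, with $q_I=(z-u_I)(z-v_I)/(u_I-v_I)$. By (3.6), $G$ is the Gram matrix of the quadratics $q_I$ for the discriminant form.

For six distinct points, the $c_K$ are finite and $\Pi\ne0$. If $\Delta=0$, the $q_I$ are linearly dependent and the canonical image lies on a conic. Hence $\Delta\Pi\neq0$ for every irreducible quartic with three nodes.

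We say that $\mathcal X$ has *leading coefficient* $R$ if $\mathcal X/T$ tends to $R(c)$ at every point $(t,c)=(0,c)$ with $\Delta\Pi\ne0$.

### 3.3 Uniqueness

**Lemma.** *An element $\mathcal X=P\,\mathsf I\mathsf J\eta^8$ of $\mathcal V$ with leading coefficient zero vanishes identically.*

The proof has two steps. It uses the fact that $\mathcal X_1=P_1\mathsf I\mathsf J\eta^8$ has leading coefficient 1, which is verified independently in (4.12).

#### 3.3.1 Vanishing on nets spanned by quadrics of rank two

A general triple $M^0=(M_1,M_2,M_3)$ of rank two matrices defines an irreducible quartic with three nodes, located at the coordinate points. To see this, take $M_1,M_2$ to be complementary hyperbolic blocks, and $M_3=\ell\ell'^{\,T}+\ell'\ell^T$. With $y_I=1/x_I$, one finds

$$
\det M^0(x)=(x_1x_2x_3)^2\big[(y_3+L)^2-L'L''\big],
$$

where $L,L',L''$ are linear forms in $y_1,y_2$ which can be prescribed freely. This is the Cremona transform of a general conic.

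The cokernel of $M^0$ has rank two at each node, so all three nodes are of NS type. Approach $M^0$ along an arc of nets with smooth quartics, and take the vanishing cycles as $A$-cycles. The characteristic then has $a=0$, and shifts $\Omega_{II}\to\Omega_{II}+1$ bring it to $\delta=0$.

Along the arc $t_I\to0$, and $c$ tends to a point with $\Delta\Pi\ne0$. Therefore $P/P_1=\mathcal X/\mathcal X_1\to0$. The polynomial $P_1$ stays bounded, so $P(M^0)=0$. By continuity, $P$ vanishes on all triples of matrices of rank at most two.

#### 3.3.2 Vanishing on all nets

By $SL_3$ invariance, $P$ is a polynomial of degree six in $M_1\wedge M_2\wedge M_3$.

The quadrics of rank at most two form an irreducible nondegenerate variety of codimension 3 and degree 10 in $\mathbb P^9$. A general $\mathbb P^3\subset\mathbb P^9$ meets it in ten points. By the general position theorem [18, III.1], no four of these are coplanar.

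The nets contained in this $\mathbb P^3$ form the dual projective space, on which $P$ is a sextic. The ten points become ten planes $H_i$, no four of them concurrent. By §3.3.1, $P$ vanishes at each point $H_i\cap H_j\cap H_k$.

Each line $H_i\cap H_j$ contains eight such points, so the sextic vanishes on the line. Each plane $H_i$ contains nine such lines, so the sextic vanishes on the plane. A sextic which vanishes on ten planes is zero.

A general net lies in a general $\mathbb P^3$, and hence $P=0$. This proves the Lemma.

## 4. The Limit $t_I\to0$ and the Formula for the Measure

It remains to compute the leading coefficients of $\Xi$ and of the $\mathcal X_i$. The symbol $\simeq$ denotes equality of leading terms as $t\to0$.

### 4.1 The limit of the super Mumford form

Apply (2.4) twice, to descend from genus three to genus one. A torus with even spin structure has no odd moduli. Near its NS degeneration it is the quotient by $(z|\theta)\sim(\varepsilon_3^2z|\pm\varepsilon_3\theta)$. Its translations are the scalings $\mathbb C^*$, and $\psi_1$ is $d\varepsilon_3/\varepsilon_3^2$ times a nonvanishing function of $\varepsilon_3$.

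Let $\mathbf u_I=(u_I|\zeta_I)$ and $\mathbf v_I=(v_I|\xi_I)$, for $I=1,2$, be the points glued at the first two nodes. Up to a nonzero constant,

$$
\psi_3\simeq\prod_{I=1}^3\frac{d\varepsilon_I}{\varepsilon_I^2}\cdot\frac1{\mathrm{vol}\,\mathbb C^*}\prod_{I=1}^2[du_I|d\zeta_I][dv_I|d\xi_I]. \tag{4.1}
$$

The third node joins $\mathbf u_3=(0|0)$ and $\mathbf v_3=(\infty|0)$.

The limiting spin sheaf has no sections, so the $\hat\omega_I$ extend holomorphically to $\varepsilon=0$ [19]. Write $\langle\mathbf z\mathbf z'\rangle=z-z'-\theta\theta'$. At $\varepsilon=0$, $2\pi i\hat\omega_I$ is the superderivative of $\ln(\langle\mathbf z\mathbf u_I\rangle/\langle\mathbf z\mathbf v_I\rangle)$.

Let hats denote the quantities (3.3) formed from $\hat\Omega$. Integrating between the glued points, and using $xy=-\varepsilon^2$ for the diagonal periods, gives

$$
\hat t_I\simeq\pm\frac{\varepsilon_I}{\langle\mathbf u_I\mathbf v_I\rangle}\quad(I=1,2),\qquad \hat t_3\simeq\pm\varepsilon_3,
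$$

$$
\hat\rho_1\simeq\frac{u_2}{v_2},\qquad\hat\rho_2\simeq\frac{u_1}{v_1},\qquad
\hat\rho_3\simeq\frac{\langle\mathbf u_1\mathbf u_2\rangle\langle\mathbf v_1\mathbf v_2\rangle}{\langle\mathbf u_1\mathbf v_2\rangle\langle\mathbf v_1\mathbf u_2\rangle}. \tag{4.2}
$$

The functions $\hat t_I/\varepsilon_I$ and $\hat\rho_K$ are holomorphic at $\varepsilon=0$. Trading $\varepsilon_I$ for $\hat t_I$, we obtain

$$
\psi_3\simeq\frac{d^3\hat t}{\hat T^2}\,\mu,\qquad
\mu=\frac1{\mathrm{vol}\,\mathbb C^*}\prod_{I=1}^2\frac{[du_I|d\zeta_I][dv_I|d\xi_I]}{u_I-v_I-\zeta_I\xi_I}. \tag{4.3}
$$

Equations (4.2) and (4.3) are also the leading terms of the super Schottky formulas of [20].

We shall see in (4.6) that $(\hat t,\hat c\,|\,\zeta,\xi)$ are coordinates near $\hat t=0$ when $\Delta\Pi\ne0$. In these coordinates $\hat T^2\psi_3$ is holomorphic. The odd integration therefore commutes with the limit, and it suffices to integrate $\mu$ at fixed $\hat c$.

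### 4.2 Integration over the odd moduli

Set

$$
A=(u_1-u_2)(v_1-v_2),\qquad B=(u_1-v_2)(v_1-u_2),\qquad E=A-B=(u_1-v_1)(u_2-v_2).
$$

Only $\hat\rho_3$ has a nilpotent part. We have $\hat\rho_3=\rho_3e^{n}$, with $\rho_3=A/B$ and

$$
n=-\frac{\zeta_1\zeta_2}{u_1-u_2}-\frac{\xi_1\xi_2}{v_1-v_2}+\frac{\zeta_1\xi_2}{u_1-v_2}+\frac{\xi_1\zeta_2}{v_1-u_2}.
$$

This quantity satisfies

$$
n\,\zeta_I\xi_I=0,\qquad \tfrac12n^2=\Big(\frac1B-\frac1A\Big)\zeta_1\xi_1\zeta_2\xi_2=\frac{E}{AB}\,\zeta_1\xi_1\zeta_2\xi_2 . \tag{4.4}
$$

Let $g$ be a test function. Two terms of $\mu\,g(\hat c)$ contain all four odd variables. One comes from the two denominators in (4.3), and the other from $n^2$. Hence

$$
\int_{\rm odd}\mu\,g(\hat c)\propto\nu\Big[g+\frac{E^2}{AB}\,(\rho_3\partial_{\rho_3})^2g\Big]=\nu\,\big[\,g-\partial_{c_3}(\beta_3\,\partial_{c_3}g)\,\big], \tag{4.5}
$$

where $\nu=du_1dv_1du_2dv_2/(E^2\,\mathrm{vol}\,\mathbb C^*)$. We used $E^2/AB=-4/\beta_3$ and $\rho_3\partial_{\rho_3}=-\frac12\beta_3\partial_{c_3}$.

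To express $\nu$ in terms of the $c_K$, let $r=(v_1-u_1)/(v_2-u_2)$. Since

$$
c_2=\frac{v_1+u_1}{v_1-u_1},\qquad c_1=\frac{v_2+u_2}{v_2-u_2},\qquad c_3=\frac{B+A}{B-A},
$$

we have $\nu\propto dc_1\,dc_2\,dr/r$, and

$$
c_3=c_1c_2+\tfrac12\Big(\beta_2\,r+\frac{\beta_1}r\Big),\qquad (r\partial_rc_3)^2=\gamma_3^2-\beta_1\beta_2=-\Delta . \tag{4.6}
$$

Thus $\nu\propto\Delta^{-1/2}d^3c$.

The operator in (4.5) is its own transpose. The integral of $\mu$ at fixed $\hat c$ is therefore proportional to $(1-\partial_{c_3}\beta_3\partial_{c_3})\Delta^{-1/2}\,d^3c$. Using $\partial_{c_3}\Delta=2\gamma_3$, $\partial_{c_3}\gamma_3=-1$ and (3.5), we find

$$
\begin{aligned}
\Delta^{1/2}(1-\partial_{c_3}\beta_3\partial_{c_3})\Delta^{-1/2}
&=1-\frac{2c_3\gamma_3+\beta_3}{\Delta}-\frac{3\beta_3\gamma_3^2}{\Delta^2}\\
&=\frac{\beta_1+\beta_2+\beta_3}{\Delta}-\frac{3\Pi}{\Delta^2}=-\frac N{\Delta^2}.
\end{aligned} \tag{4.7}
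$$

The three handles were treated asymmetrically, so the symmetry of this result is a check on the calculation. Up to a nonzero constant,

$$
\pi_*\psi_3\simeq-\frac{N}{\Delta^{5/2}}\,\frac{d^3t\,d^3c}{T^2}. \tag{4.8}
$$

### 4.3 The limit of $F$ and its invariants

When $t_I=0$, the theta function is independent of $z_I$. Each component of $F$ is therefore divisible by $t_I$ for every index $I$ that it carries. Its leading term is found by expanding $\ln\vartheta$ modulo the squares $t_I^2$.

For signs $\sigma_I=\pm1$, put $s_K=\sigma_I\sigma_J$ and

$$
m_K=\rho_K^{s_K}-1=-\frac{2(1-s_Kc_K)}{\beta_K}.
$$

Then, modulo the $t_I^2$,

$$
\begin{aligned}
\ln\vartheta(z)={}&\sum_It_I\sum_{\sigma_I}e^{\sigma_Iz_I}+\sum_{I<J}t_It_J\sum_{\sigma_I,\sigma_J}m_K\,e^{\sigma_Iz_I+\sigma_Jz_J}\\
&+T\sum_\sigma(m_1m_2+m_2m_3+m_3m_1+m_1m_2m_3)\,e^{\sigma\cdot z}.
\end{aligned} \tag{4.9}
$$

We need $s_2s_3=s_1$ and the polynomial identity

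$$
\gamma_2\gamma_3+\beta_1c_2c_3-c_1(\beta_2+\beta_3)=2\gamma_1 . \tag{4.10}
$$

They show that the coefficient of $s_1$ in the last bracket of (4.9) is $-4\gamma_2\gamma_3/\Pi$. Up to permutations of the indices, the components of $F$ are thus

$$
F_{1111}\simeq t_1,\qquad F_{1112}\simeq\frac{4c_3}{\beta_3}t_1t_2,\qquad F_{1122}\simeq-\frac4{\beta_3}t_1t_2,\qquad F_{1123}\simeq-\frac{16\gamma_2\gamma_3}{\Pi}T. \tag{4.11}
$$

#### 4.3.1 Evaluation of $\mathrm{Det}F$ and $\mathrm{Cat}F$

The only monomial of $\mathrm{Det}F$ of order $T$ is $F_{1111}F_{2222}F_{3333}$.

In the catalecticant, divide row $(II)$ by $t_I$ and row $(IJ)$ by $t_It_J$, and set $t=0$. An entry in row $(IJ)$ and column $(KL)$ survives only if $\{K,L\}\subset\{I,J\}$, so the matrix becomes triangular. Hence

$$
\mathrm{Det}F\simeq T,\qquad \mathrm{Cat}F\simeq-\frac{2^6\,T^3}{\Pi}. \tag{4.12}
$$

#### 4.3.2 Evaluation of $\mathrm{Det}S$

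In a monomial of $\mathrm{Ar}(C)$, each index occurs four times and hence in at least two factors. The monomial has order $T^2$ only if each index occurs in exactly two factors. These terms are

$$
\mathrm{Ar}(C)=C_{111}C_{222}C_{333}C_{123}-\sum_{\rm cyclic}C_{222}C_{333}C_{112}C_{113}+\cdots .
$$

The first coefficient follows from (1.5). The others follow from the vanishing of $\mathrm{Ar}$ on a sum of three cubes.

From (4.11),

$$
C_{111}\simeq t_1x_1,\qquad C_{112}\simeq\frac{4t_1t_2}{\beta_3}(c_3x_1-x_2),\qquad C_{123}\simeq-\frac{16T}\Pi\sum_{\rm cyclic}\gamma_2\gamma_3x_1 .
$$

Substituting, and using (4.10) once more, we obtain

$$
S\simeq-\frac{16\,T^2}{\Pi}\,f,\qquad f(x)=\sum_{\rm cyclic}\big(\beta_1x_2^2x_3^2+2\gamma_1x_1^2x_2x_3\big). \tag{4.13}
$$

The equation $f=0$ is that of the three-nodal curve of §3.2, in agreement with [11, 12].

The nonzero components of $f$ are $f_{2233}=\beta_1/6$, $f_{1123}=\gamma_1/6$, and their permutations. For such a tensor, (1.4) reduces to

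$$
\mathrm{Det}f=6f_{1122}f_{1133}f_{2233}+12\sum_{\rm cyclic}f_{2233}f_{1123}^2-12f_{1123}f_{1223}f_{1233}.
$$

This equals $(\Pi+2N-2\gamma_1\gamma_2\gamma_3)/36$. By the last identity in (3.5),

$$
\mathrm{Det}S\simeq-\frac{2^{12}\,T^6}{36\,\Pi^3}\,\big(2\Pi+N-\Delta^2\big). \tag{4.14}
$$

### 4.4 The limit of $\chi_{18}$

We group the even theta constants by $a$. The leading terms of the products over $b$ are as follows, up to permutations.

| $a$ | product over $b$ |
|---|---|
| $(0,0,0)$ | $1$ |
| $(1,0,0)$ | $16\,t_1$ |
| $(1,1,0)$ | $16\,t_1t_2(\rho_3+\rho_3^{-1}-2)=-64\,t_1t_2/\beta_3$ |
| $(1,1,1)$ | $-16\,T\,H$ |

With $r_0=(\rho_1\rho_2\rho_3)^{1/4}$ and $r_K=(\rho_K/\rho_I\rho_J)^{1/4}$, the last factor is

$$
\begin{aligned}
H&=(r_0+r_1+r_2+r_3)\prod_K(r_0+r_K-r_I-r_J)\\
&=\rho_1\rho_2\rho_3+\sum_K\frac{\rho_K}{\rho_I\rho_J}-2\sum_K(\rho_K+\rho_K^{-1})+8=\frac{16\,\Delta}{\Pi}.
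\end{aligned}
$$

The last step uses $\rho_K^{\pm1}=-(1\mp c_K)^2/\beta_K$. Multiplying all the factors gives

$$
\chi_{18}\simeq2^{38}\,\frac{T^4\Delta}{\Pi^2}. \tag{4.15}
$$

### 4.5 Proof of Theorem 1

We have $\prod_{I\le J}d\Omega_{IJ}\propto d^3t\,d^3c/(T\,\Pi)$. By (4.15), the leading term of $\phi_3$ is then proportional to $d^3t\,d^3c/(T^3\Delta^{1/2})$.

Dividing (4.8) by this, we see that the leading coefficient of $\Xi$ is a nonzero multiple of

$$
R=-\frac N{\Delta^2}. \tag{4.16}
$$

We fix the overall constant so that it equals $R$. With this choice, $R\to1$ when any one off-diagonal period tends to zero.

By (4.12), (4.14) and (4.15), the leading coefficients of the $\mathcal X_i$ are

$$
R_1=1,\qquad R_2=-\frac{\Pi}{\Delta^2},\qquad R_3=\frac{2\Pi+N-\Delta^2}{36\,\Delta^2}. \tag{4.17}
$$

Therefore

$$
R+R_1+2R_2+36R_3=0. \tag{4.18}
$$

The sum $\Xi+\mathcal X_1+2\mathcal X_2+36\mathcal X_3$ lies in $\mathcal V$ by (2.3) and (3.2), and its leading coefficient is zero. By the Lemma it vanishes. This proves (1.3).

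The existence of a relation (4.18) is a further check. The function $R$ of three variables came from a Berezin integral, while the $R_i$ came independently from theta series.

### 4.6 Comparison with earlier proposals

The definitions (1.2) and (1.4) extend to genus $g$, with $g$ factors of $F$ and prefactor $1/g!$. For $g\le3$, the form $16^g\vartheta^8\mathrm{Det}F$ has weight 8 and is holomorphic, because $\vartheta^2F$ is holomorphic. It is also multiplicative on block-diagonal period matrices.

For $g=1$ it is a cusp form with leading term $16t$, and so equals the one-loop form $\vartheta_3^8\vartheta_2^4\vartheta_4^4$. By the uniqueness results of [6, 7], it is the D'Hoker-Phong form for $g=2$ and the Ansatz of [6] for $g=3$.

In our normalization that Ansatz is thus $\mathcal X_1$. The true measure differs from it by $-2\mathcal X_1-2\mathcal X_2-36\mathcal X_3$. The double pole of (4.16) at $\Delta=0$ is the hyperelliptic pole of [8].

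Finally, (4.16) gives an algebraic test of the coefficients conjectured in [10]. Take a net of three rank two matrices whose quartic

$$
\sum_{\rm cyclic}\big(b_1x_2^2x_3^2+2g_1x_1^2x_2x_3\big)
$$

is irreducible with three nodes. Up to rescaling of the $x_I$, this quartic is $f$. The argument of §3.3.1 then shows that the degree 18 invariant representing $\Xi$ vanishes whenever $\sum_Kb_Kg_K^2=0$.

## 5. Absence of Contact Terms on the Hyperelliptic Locus

We now prove Theorem 2. The starting point is the identity [8, 10]

$$
\sum_{\delta\ \rm even}\Xi[\delta]=0 . \tag{5.1}
$$

It can also be read off from (1.3). The sum corresponds to an invariant of degree 24 of the plane quartic. By §3.1 it vanishes on the discriminant, which is irreducible of degree 27.

Using a partition of unity in $\Omega$, and absorbing the determinant in (1.6) into $\varphi$, we may assume that $\varphi$ is supported near one period matrix. We work in a chart $U$ of Teichmüller space with coordinates $m=(u,y_1,\dots,y_5)$. The hyperelliptic locus, if present, is $u=0$.

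For each $\delta$, extend $m$ to coordinates $(m|\zeta)$ on supermoduli space. A compactly supported Berezin integral does not depend on this extension. Smooth functions of $\hat\Omega$ are defined by Taylor expansion in the nilpotent part.

### 5.1 Regularity of the odd integral

There are four odd variables, so the expansion in $\hat\Omega-\Omega(m)$ stops at second order. For any function $g$,

$$
\int_{\rm odd}\psi_3[\delta]\,g(\hat\Omega)=d^6m\;D_\delta g,\qquad D_\delta=\sum_{|\alpha|\le2}a_{\delta,\alpha}(m)\,\partial_\Omega^\alpha . \tag{5.2}
$$

The coefficients $a_{\delta,\alpha}$ are holomorphic on all of $U$. This is clear where $\vartheta[\delta]\ne0$, since $\psi_3$ and $\hat\Omega$ are regular there.

Near $\vartheta[\delta]=0$ we use a result of Felder, Kazhdan and Polishchuk [21, Section 4]. There is a regular even function $\mathsf f$ such that $\mathsf f\,\hat\Omega$ is regular and $\hat\omega_1\wedge\hat\omega_2\wedge\hat\omega_3$ is $\mathsf f^2$ times a local generator. In our trivialization $\psi_3$ is then divisible by $\mathsf f^{10}$, while the Taylor expansion introduces at most $\mathsf f^{-2}$.

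Apply (5.2) to both chiralities. The term $(\delta,\tilde\delta)$ of (1.6) becomes

$$
\int_Ud^6m\,d^6\bar m\;D_\delta h,\qquad h=\overline{D_{\tilde\delta}}\,\varphi . \tag{5.3}
$$

Both $h$ and $D_\delta h$ are smooth and compactly supported on $U$.

### 5.2 Vanishing of the boundary term

For $u\ne0$, the derivatives $\partial_\Omega$ are holomorphic vector fields on $U$, with poles at $u=0$. Integration by parts gives

$$
D_\delta h=(D_\delta^{\,t}1)\,h+\sum_a\partial_{m_a}(B_ah).
$$

The $B_a$ are holomorphic differential operators with poles of finite order at $u=0$. By the definition of integration along the fibers, $(D_\delta^{\,t}1)\,d^6m=\pi_*\psi_3[\delta]$.

The integrand of (5.3) is bounded, so (5.3) is the limit of the integrals over $|u|\ge\varrho$ as $\varrho\to0$. The total derivative leaves only a boundary term of the form

$$
\int d^5y\,d^5\bar y\oint_{|u|=\varrho}u^{-k}\,h_1\,d\bar u ,
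$$

with $h_1$ smooth and compactly supported.

As is usual for principal values, expand $h_1$ in monomials $u^j\bar u^l$ up to a remainder $O(\varrho^k)$. The remainder contributes $O(\varrho)$. A monomial survives the angular integration only if $j-k=l+1$, and it then contributes $O(\varrho^{2l+2})$. The boundary term therefore tends to zero, and

$$
\int_Ud^6m\,d^6\bar m\;D_\delta h=\lim_{\varrho\to0}\int_{|u|\ge\varrho}\pi_*\psi_3[\delta]\;d^6\bar m\;h . \tag{5.4}
$$

Thus the measure of Theorem 1, taken as a principal value, gives the full integral across the hyperelliptic locus. The function $h$ is independent of $\delta$. Summing (5.4) over $\delta$ and using (5.1) gives zero for each $\tilde\delta$, which proves Theorem 2.
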